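\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\X}{\mathsf{X}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}_{\theta,x}}
\newcommand{\Pro}{\mathbb{P}_{\theta,x}}
\newcommand{\I}{\mathbb{I}}

\title{A short proof of the compound drift theorem\\ for controlled Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andrieu, Tadi\'c and Vihola showed that parameter-dependent drift conditions for the two components of a controlled Markov chain yield a drift condition for the joint process, even when the components evolve on different timescales. We give a short proof of this theorem. Their analysis of four regions of the joint space is replaced by one pointwise bound, after which the two individual drift inequalities are simply added. The argument leaves several of the original assumptions unused and gives the optimal range for the drift constant. Recurrence of the joint process follows without any integrability condition.
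\end{abstract}

\section{Introduction: Compound drifts and recurrence of controlled MC}

Stochastic approximation with Markovian noise \cite{bmp} and adaptive Markov chain Monte Carlo (MCMC) \cite{hst} share a common structure: a Markov chain is run with a kernel whose parameter is revised after every step. Let $\{P_\theta,\theta\in\Theta\}$ be Markov transition probabilities on $\X\subset\mathbb{R}^{n_x}$, indexed by $\Theta\subset\mathbb{R}^{n_\theta}$. A \emph{controlled Markov chain} starts from $(\theta_0,X_0)=(\theta,x)$ and evolves according to
\begin{equation}\label{eq:chain}
X_{i+1}\mid\F_i\sim P_{\theta_i}(X_i,\cdot),\qquad
\theta_{i+1}:=\phi_{i+1}(\theta_0,X_0,\ldots,X_{i+1}),
\end{equation}
where $\F_i:=\sigma(\theta_0,X_0,\ldots,X_i)$ and the $\phi_i$ are given $\Theta$-valued mappings. We write $\Pro$ and $\E$ for its law and expectation. All sets and functions are assumed measurable. The question is whether $\{\theta_i,X_i\}$ returns infinitely often to a set on which both components are well behaved. The difficulty is one of feedback: a poor parameter slows down the return of the state, while a remote state can push the parameter further away.

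One remedy is to modify the algorithm by projections \cite{amp,av}. Some unmodified algorithms have been treated directly, notably the adaptive Metropolis algorithm \cite{sv}. Andrieu, Tadi\'c and Vihola \cite{atv} gave a general criterion. Their main result, Theorem~2 of \cite{atv}, starts from Lyapunov functions $V$ for the state and $w$ for the parameter, and establishes a joint drift for $\lambda V+w/\gamma$, where $\gamma$ is the stepsize. The only proof we know of is the original one. It partitions $\Theta\times\X$ into regions according to the value of $w$, the position of the state and the size of a perturbation term. Four regions are treated, each with its own constants, and the constants are then reconciled.

The proof given here rests on one observation. Wherever the perturbation is large enough to spoil the drift of $w$, a single scalar quantity, called $u$ below, is bounded away from zero. On such a set the hypotheses say directly that the damage is at most a constant times the drift of $V$. The drift of $w$ thus survives up to an error that a multiple of $V$ cancels, and a single inequality valid on all of $\Theta\times\X$ results.

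The compound Lyapunov function and the hypotheses are due to \cite{atv}. So is the use of continuity for small perturbations and of a growth condition for large ones [case (b) of their proof], and our final choice of a level set is their case (c). What is new is the global bound \eqref{eq:absorb}. It removes their case (a), their second comparison between $w$ and the drift of $V$, and all the region-dependent constants. Cancelling the input term of one Lyapunov inequality with a multiple of another is a standard device for cascades in control theory \cite{st,nt}; see \cite{poveda} for composite Foster functions in a different two timescale setting.

Section~\ref{sec:compound} recalls the recurrence criterion we need and, for completeness, covers the abstract Theorem~1 of \cite{atv}. Section~\ref{sec:main} contains the main theorem, whose proof uses no other result, and its corollary on recurrence. Section~\ref{sec:sharp} examines sharpness. Assumptions (A1)--(A3), the two theorems and the corollary are numbered as in \cite{atv}.

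\section{Compound Lyapunov functions and recurrence}\label{sec:compound}

The following is the classical Foster--Lyapunov criterion (see \cite[Section~11.3]{mt} and \cite[Lemma~1]{atv}), stated without an integrability assumption. It is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:foster}
Let $\mathcal{C}\subset\Theta\times\X$, let $\{Y_i\}$ be adapted to $\{\F_i\}$ with values in $[0,\infty)$, and let $\delta_i\ge0$ be constants with $\sum_i\delta_i=\infty$. Suppose that for all $i\ge i_0$, $\Pro$-a.s.,
\[
\E[Y_{i+1}\mid\F_i]\le Y_i-\delta_{i+1}\qquad\text{on }\{(\theta_i,X_i)\notin\mathcal{C}\}.
\]
Then $\{\theta_i,X_i\}$ visits $\mathcal{C}$ infinitely often, $\Pro$-a.s.
\end{lem}

When the two individual drifts are already known to compensate each other, they can be combined at once. The rest of this section is not used later, and its argument is that of \cite{atv} in condensed form. Let $s\in\{0,1\}$.

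\begin{itemize}
\item[(A1)] There exist $V:\X\to[1,\infty)$, $w:\Theta\to[1,\infty)$, real functions $\Delta_V,\Delta_w$ on $\Theta\times\X$, a set $\mathcal{C}\subset\Theta\times\X$, and constants $\gamma_i,\delta>0$ and $\upsilon_v,\upsilon_w\in(0,1]$ such that:
\begin{itemize}
\item[(1)] for all $i\ge i_0$, $V(X_i)$ and $w(\theta_i)$ are integrable and, $\Pro$-a.s.,
\begin{align*}
\E[V(X_{i+1})\mid\F_i]&\le V(X_i)-\Delta_V(\theta_i,X_i),\\
\E[w(\theta_{i+1})\mid\F_i]&\le w(\theta_i)-\gamma_{i+1}\Delta_w(\theta_i,X_i);
\end{align*}
\item[(2)] $\upsilon_vV^{\upsilon_v-1}\Delta_V+\upsilon_ww^{\upsilon_w-1}\Delta_w\ge\delta w^{s\upsilon_w}$ outside $\mathcal{C}$.
\end{itemize}
\end{itemize}

\begin{thm}\label{thm:abstract}
Assume \textup{(A1)}. The variables $W_i:=V^{\upsilon_v}(X_i)+w^{\upsilon_w}(\theta_i)/\gamma_i$ and $U_i:=\gamma_iW_i$ are integrable for $i\ge i_0$, and the following hold $\Pro$-a.s.\ on $\{(\theta_i,X_i)\notin\mathcal{C}\}$:
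\begin{itemize}
\item[\textup{(1)}] if $s=1$ and $0<\delta_W<\delta-\limsup_j(\gamma_{j+1}^{-1}-\gamma_j^{-1})$, then $\E[W_{i+1}\mid\F_i]\le W_i-\delta_W$ for all large $i$;
\item[\textup{(2)}] if $s=0$ and $\{\gamma_j\}$ is nonincreasing, then $\E[U_{i+1}\mid\F_i]\le U_i-\delta\gamma_{i+1}$ for all $i\ge i_0$.
\end{itemize}
In case \textup{(1)}, and in case \textup{(2)} if $\sum_i\gamma_i=\infty$, the set $\mathcal{C}$ is visited infinitely often, $\Pro$-a.s.
\end{thm}

\begin{proof}
Integrability holds because $W_i\le V(X_i)+w(\theta_i)/\gamma_i$. Apply the tangent bound $y^\upsilon\le t^\upsilon+\upsilon t^{\upsilon-1}(y-t)$ to consecutive values $t,y$ of $V$, and likewise of $w$. Conditioning gives, outside $\mathcal{C}$,
\[
\E[W_{i+1}\mid\F_i]\le V^{\upsilon_v}(X_i)+w^{\upsilon_w}(\theta_i)/\gamma_{i+1}-\delta w^{s\upsilon_w}(\theta_i).
\]
For (1), use $\gamma_{i+1}^{-1}-\delta\le\gamma_i^{-1}-\delta_W$ for large $i$, and $w\ge1$. For (2), multiply by $\gamma_{i+1}$ and use $\gamma_{i+1}\le\gamma_i$. Lemma~\ref{lem:foster} gives the recurrence.
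\end{proof}

\section{Simultaneous $\theta$-dependent drift conditions: A short proof}\label{sec:main}

From now on the parameter is updated by $\theta_{i+1}=\phi_{\gamma_{i+1}}(\theta_i,X_{i+1})$, for mappings $\phi_\gamma:\Theta\times\X\to\Theta$, $\gamma\in(0,\gamma^+]$, and stepsizes $\gamma_i\in(0,\gamma^+]$. For nonnegative $f$ on $\Theta\times\X$, let
\[
P_{\theta,\gamma}f(\theta,x):=\int_\X P_\theta(x,\mathrm{d}y)\,f\bigl(\phi_\gamma(\theta,y),y\bigr).
\]
For functions of $x$ alone this is the usual $P_\theta f(x)$. Given $w:\Theta\to[1,\infty)$, put $\W_M:=\{\theta:w(\theta)\le M\}$. We say that $h\to l$ as $w\to\infty$ if, for every $\eta>0$, we have $|h-l|\le\eta$ outside some $\W_M$.

\begin{itemize}
\item[(A2)] There exist $V:\X\to[1,\infty)$, $\C\subset\X$, $\iota\in[0,1]$ and $a,b:\Theta\to[0,\infty)$ with $\inf a>0$ such that, with $F(\theta,x):=V^\iota(x)/a(\theta)$, for all $(\theta,x)$,
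\[
P_\theta V(x)\le[V(x)-F(\theta,x)]\,\I\{x\notin\C\}+b(\theta)\,\I\{x\in\C\}.
\]
\item[(A3)] There exist $w,e:\Theta\to[1,\infty)$, $c,d:\Theta\to[0,\infty)$, $\Delta:[0,\infty)\to\mathbb{R}$, $\beta\in[0,1]$ and $p>0$ such that, with
\[
u(\theta,x):=V^\beta(x)/e(\theta)\quad\text{and}\quad z(\theta,x):=c(\theta)+u(\theta,x),
\]
\begin{itemize}
\item[(1)] $b/w\to0$ as $w\to\infty$;
\item[(2)] for all $\gamma\in(0,\gamma^+]$ and all $(\theta,x)$,
\[
P_{\theta,\gamma}w(\theta,x)\le w(\theta)-\gamma w(\theta)\Delta\bigl(z(\theta,x)\I\{x\notin\C\}+d(\theta)\I\{x\in\C\}\bigr);
\]
\item[(3)] $c$ is bounded, $c\to0$ and $d\to0$ as $w\to\infty$, and $e$ is bounded on every $\W_M$;
\item[(4)] $\Delta(0)>0$, $\Delta$ is continuous at $0$, and $\sup_{t\ge r}|\Delta(t)|/t^p<\infty$ for every $r>0$;
\item[(5)] $wu^p/F$ is bounded on $\{u\ge r\}$ for every $r>0$.
\end{itemize}
\end{itemize}

\begin{rem}\label{rem:hyp}
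These conditions follow from those of \cite{atv}, where $z$ and $p$ are denoted $V_\beta$ and $p_\Delta$, and the ratio in (5) is written $awe^{-p}/V^{\iota-p\beta}$.
\begin{itemize}
\item[(1)] It is further required in \cite{atv} that $V$ be bounded on $\C$, that $a$ be bounded on every $\W_M$, that $d$ be bounded, that $p\le\iota/\beta$, and that $\Delta$ be continuous on a neighborhood of $0$. We use none of these requirements.
\item[(2)] The condition $\inf a>0$ is recorded in \cite{atv} as a consequence of the drift inequality. Indeed, for any $x_0\notin\C$, the inequality $P_\theta V(x_0)\ge0$ gives $a(\theta)\ge V^{\iota-1}(x_0)$. The degenerate case $\C=\X$ is discussed in Section~\ref{sec:degenerate}.
\end{itemize}
\end{rem}

For $\varepsilon\in(0,\Delta(0))$, let $\Gamma_\varepsilon:=\{(\gamma,\bar\gamma)\in(0,\gamma^+]^2:\gamma^{-1}-\bar\gamma^{-1}<\Delta(0)-\varepsilon\}$. The next statement is Theorem~2 of \cite{atv}, except that the conclusion is obtained there for some $\delta>0$ and here for every $\delta\in(0,\varepsilon)$.

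\begin{thm}\label{thm:main}
Assume \textup{(A2)} and \textup{(A3)}, and let $0<\delta<\varepsilon<\Delta(0)$. There exist $\lambda_*\in[1,\infty)$ and $M_*\in(0,\infty)$ such that, for all $(\gamma,\bar\gamma)\in\Gamma_\varepsilon$ and all $(\theta,x)\notin\W_{M_*}\times\C$,
\begin{equation}\label{eq:main}
P_{\theta,\gamma}\{\lambda_*V+w/\gamma\}(\theta,x)\le\lambda_*V(x)+w(\theta)/\bar\gamma-\delta\bigl[V^\iota(x)/a(\theta)+w(\theta)\bigr].
\end{equation}
\end{thm}

\begin{cor}\label{cor:rec}
Assume \textup{(A2)}, \textup{(A3)} and
\[
\bar\varepsilon:=\Delta(0)-\limsup_{i\to\infty}(\gamma_{i+1}^{-1}-\gamma_i^{-1})>0.
\]
Let $0<\delta<\varepsilon<\bar\varepsilon$ and take $M_*$ from Theorem~\ref{thm:main}. Then, for every starting point, $\{\theta_i,X_i\}$ visits $\W_{M_*}\times\C$ infinitely often, $\Pro$-a.s.
\end{cor}

\begin{proof}
The upper limit is nonnegative because $\gamma_i^{-1}>0$, so $\varepsilon<\Delta(0)$ and the theorem applies. For large $i$ we have $(\gamma_{i+1},\gamma_i)\in\Gamma_\varepsilon$. By \eqref{eq:main} and $w\ge1$, Lemma~\ref{lem:foster} applies with $Y_i=\lambda_*V(X_i)+w(\theta_i)/\gamma_i$ and $\delta_i=\delta$.
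\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We omit the arguments $\theta,x$. Let
\[
g(t):=\Delta(0)-\Delta(t)-(\varepsilon-\delta),
\]
so that $g(t)\to\delta-\varepsilon<0$ as $t\to0$. We claim that for some $K\in[0,\infty)$,
\begin{equation}\label{eq:absorb}
w\,g(z)\le KF\qquad\text{on }\Theta\times\X.
\end{equation}
Only the set $B:=\{g(z)>0\}$ matters. Along any sequence on which $u\to0$, we have $e\ge1/u\to\infty$. By (A3)(3) this forces $w\to\infty$, hence $c\to0$, hence $z\to0$, and so $g(z)<0$ eventually. Therefore $B\subset\{u\ge r\}$ for some $r>0$. On the latter set $z\ge u\ge r$, and the three factors in
\[
\frac{w\,g(z)}{F}=\frac{g(z)}{z^p}\cdot\Bigl(1+\frac cu\Bigr)^{p}\cdot\frac{wu^p}{F}
\]
are bounded by (A3)(4), (A3)(3) and (A3)(5), respectively. This proves \eqref{eq:absorb}.

Let $\kappa:=\min\{1,\inf a\}$, so that $\kappa F\le F$ and $\kappa F\le V$. For $(\gamma,\bar\gamma)\in\Gamma_\varepsilon$ and $t\ge0$ we have $\gamma^{-1}-\Delta(t)\le\bar\gamma^{-1}-\delta+g(t)$. Hence (A2), and (A3)(2) combined with \eqref{eq:absorb}, give on all of $\Theta\times\X$
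\begin{align}
P_\theta V&\le V-\kappa F+b\,\I\{x\in\C\},\label{eq:V}\\
P_{\theta,\gamma}w/\gamma&\le w/\bar\gamma-\delta w+KF+w\,g(d)\,\I\{x\in\C\}.\label{eq:w}
\end{align}
Choose $\lambda_*\ge1$ with $\lambda_*\kappa\ge K+\delta$, and add $\lambda_*$ times \eqref{eq:V} to \eqref{eq:w}:
\[
P_{\theta,\gamma}\{\lambda_*V+w/\gamma\}\le\lambda_*V+w/\bar\gamma-\delta(F+w)+w\,\bigl[\lambda_*b/w+g(d)\bigr]\,\I\{x\in\C\}.
\]
By (A3)(1) and (A3)(3), the square bracket tends to $\delta-\varepsilon<0$ as $w\to\infty$. It is therefore negative outside some $\W_{M_*}$, and \eqref{eq:main} follows.
\end{proof}

\section{Examples: Sharpness of the argument}\label{sec:sharp}

\subsection{The bound \eqref{eq:absorb} is necessary}

Suppose that the drift inequalities in (A2) and (A3)(2) are equalities for $x\notin\C$. Letting $\gamma^{-1}-\bar\gamma^{-1}$ increase to $\Delta(0)-\varepsilon$ in \eqref{eq:main} gives
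\[
w\,[\Delta(0)-\Delta(z)-\varepsilon]\le\lambda_*F\qquad\text{on }\Theta\times(\X\setminus\C).
\]
This is \eqref{eq:absorb} with the tolerance $\varepsilon-\delta$ replaced by $\varepsilon$. Both tolerances range over $(0,\Delta(0))$. The theorem thus implies \eqref{eq:absorb} for $x\notin\C$, which is the only place where the proof uses it.

\subsection{The range of $\delta$ is optimal}\label{sec:example}

Take $\X=\{0,1\}$, $\C=\{0\}$, $P_\theta(x,\{0\})=1$, $\Theta=[1,\infty)$, $\gamma^+=1$ and $\phi_\gamma(\theta,y)=\theta-\gamma(\theta-1)$. Then (A2) and (A3) hold with
\begin{gather*}
V(x)=1+x,\qquad w(\theta)=e(\theta)=\theta,\qquad d(\theta)=1/\theta,\qquad\Delta(t)=1-t,\\
a=2,\qquad b=1,\qquad c=0,\qquad\iota=\beta=p=1,
\end{gather*}
and so do the further requirements in Remark~\ref{rem:hyp}(1). At $x=0$, for any $\lambda_*$,
\[
P_{\theta,\gamma}\{\lambda_*V+w/\gamma\}-\lambda_*V-w/\bar\gamma=1+(\gamma^{-1}-\bar\gamma^{-1}-1)\theta.
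\]
The supremum of the right-hand side over $\Gamma_\varepsilon$ is $1-\varepsilon\theta$. So \eqref{eq:main} requires $1-\varepsilon\theta\le-\delta(1/2+\theta)$ for all $\theta>M_*$, which is impossible when $\delta\ge\varepsilon$.

\subsection{The degenerate case $\C=\X$}\label{sec:degenerate}

Here the drift inequality in (A2) does not involve $a$, and $\inf a>0$ must be assumed. To see this, restrict the example of Section~\ref{sec:example} to $\X=\{0\}$ and take $a(\theta)=\theta^{-2}$. All the other conditions hold, yet the right-hand side of \eqref{eq:main} is negative for large $\theta$. The recurrence conclusion survives without $\inf a>0$: when $\C=\X$, inequalities \eqref{eq:V} and \eqref{eq:w} hold with $\kappa=K=0$. Their sum gives \eqref{eq:main} with $\lambda_*=1$ and without the term $V^\iota/a$, which is all that the proof of Corollary~\ref{cor:rec} needs.

\appendix
\section{Appendix for Section~\ref{sec:compound}}\label{app}

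\begin{proof}[Proof of Lemma~\ref{lem:foster}]
Fix integers $n\ge i_0$ and $k\ge1$, and for $i\ge n$ let
\[
A_i:=\{Y_n\le k\}\cap\{(\theta_j,X_j)\notin\mathcal{C}\text{ for }n\le j\le i\}\in\F_i.
\]
Since $A_{i+1}\subset A_i$ and $Y_{i+1}\ge0$,
\[
\E[Y_{i+1}\I\{A_{i+1}\}]+\delta_{i+1}\Pro(A_i)\le\E[Y_i\I\{A_i\}].
\]
The right-hand side is at most $k$ for $i=n$, so all terms are finite and $\sum_{i\ge n}\delta_{i+1}\Pro(A_i)\le k$. As $\sum_i\delta_i=\infty$, the event $\bigcap_iA_i$ is null. The union of these events over $n$ and $k$ is the event that $\mathcal{C}$ is visited only finitely often.
\end{proof}

\end{document}
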